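# Finite index characterizes metrizability: a short proof of Chirvasitu's theorem on quantum branched covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z$ be a compact Hausdorff space and $n\ge3$. We give a short elementary proof that the incidence cover of the space of at most $n$-point subsets of $Z$ admits a finite-index conditional expectation if and only if $Z$ is metrizable. This contains both parts of Theorem A of Chirvasitu [C2] and removes its dyadicity hypothesis. A metric gives an expectation by one explicit formula. Conversely, a finite-index expectation defines open "balls", countably many of which generate the topology.

## 1. Introduction

Throughout, $Z$ is a nonempty compact Hausdorff space and $n\ge3$. Put
$$X=\{F\subseteq Z:1\le |F|\le n\},\qquad Y=\{(z,F)\in Z\times X:z\in F\},$$
where $X$ has the Vietoris topology. The projection $\pi:Y\to X$ makes $C(X)$ a subalgebra of $C(Y)$.

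An *expectation* is a norm-one projection $E:C(Y)\to C(X)$. It has *finite index* if $KE-\mathrm{id}$ is a positive map for some $K\ge1$, and $K(E)$ denotes the least such $K$. The inclusion is a *quantum branched cover* [PT] if it admits a finite-index expectation.

### The known result

The main theorem of [C2], which answered a question of Blanchard and Gogić [BG, Problem 3.11], is the following.

**Theorem A (Chirvasitu).**

1. *If $Z$ contains the one-point compactification of an uncountable discrete space, then $C(X)\subseteq C(Y)$ is not a quantum branched cover.*
2. *If $Z$ is dyadic, that is, a continuous image of some $\{0,1\}^I$, then $C(X)\subseteq C(Y)$ is a quantum branched cover if and only if $X$ (equivalently, $Z$) is metrizable.*

The proof in [C2] is the only one I know of. It combines three imported theorems:

- an obstruction to continuous selections on three-point sets, from work of von Weizsäcker [W] and Mägerl [M];
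- Efimov's theorem [Ef] that a nonmetrizable dyadic space contains the one-point compactification of an uncountable discrete space;
- Chirvasitu's theorem [C1] that continuous unital subhomogeneous $C^*$-bundles over compact metrizable spaces have finite-index expectations, which itself rests on a Michael-type selection theorem.

### What is new

A stronger statement has a more direct proof.

**Theorem 1.** *For every compact Hausdorff $Z$ and every $n\ge3$, the inclusion $C(X)\subseteq C(Y)$ is a quantum branched cover if and only if $Z$ (equivalently, $X$) is metrizable. In that case there is an expectation with $K(E)\le2^{n-1}$.*

Theorem A(2) is a special case. Theorem A(1) follows because the one-point compactification of an uncountable discrete space is compact and nonseparable, hence not metrizable.

The whole proof is in §§2–4. It neither uses nor reproves the three theorems above. Its only tools are the Riesz representation theorem, the Stone–Weierstrass theorem, and Urysohn's lemma and metrization theorem. To my knowledge, the equivalence for arbitrary $Z$ and the bound $2^{n-1}$, which is sharp, are also new.

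The appendices are not needed for Theorem 1 or Theorem A. Appendix A proves the further assertions in Theorems 1.3 and 1.7 of [C2], from which Theorem A is condensed. Appendix B corrects two other statements of [C2].

## 2. Expectations are weightings

The map $(z_1,\dots,z_n)\mapsto\{z_1,\dots,z_n\}$ is a continuous surjection from $Z^n$ onto the Hausdorff space $X$. So $X$ is compact and this map is a quotient map. The space $Y$ is also a continuous image of $Z^n$, so it is compact.

The map $\pi$ is open, because it sends a basic open set $Y\cap(U\times\mathcal V)$ onto $\{F\in\mathcal V:F\cap U\neq\emptyset\}$. Thus $\pi$ is a classical branched cover. If $Z$ is metrizable, the Hausdorff metric metrizes $X$. The converse holds because $Z$ embeds in $X$ as the singletons.

A *weighting* assigns to each $F\in X$ a probability measure $\mu_F$ on $F$, in such a way that $F\mapsto\int h\,d\mu_F$ is continuous for every $h\in C(Z)$. We write $\mu_F(z)$ for the mass of the point $z$.

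**Lemma 2.** *Expectations correspond to weightings through*
$$(Ef)(F)=\sum_{z\in F}\mu_F(z)\,f(z,F).\tag{1}$$
*The map $KE-\mathrm{id}$ is positive if and only if $\mu_F(z)\ge1/K$ whenever $z\in F\in X$.*

*Proof.* Given $E$, the functional $f\mapsto(Ef)(F)$ is unital and has norm one, so it is a probability measure on $Y$. As $E$ fixes $C(X)$, its image under $\pi$ is the point mass at $F$. It is therefore carried by $F\times\{F\}$, which gives (1). Taking $f(z,F)=h(z)$ shows that $\mu$ is a weighting.

Given a weighting, the right side of (1) is bounded by $\|f\|$. It is continuous in $F$ when $f(z,F)=h(z)k(F)$ with $h\in C(Z)$ and $k\in C(X)$. These products span a dense subspace of $C(Y)$, so (1) defines an expectation.

If all masses are at least $1/K$, then $K(Ef)(F)\ge f(z,F)$ for $f\ge0$. For the converse, apply this inequality to a nonnegative $h\in C(Z)$ equal to $1$ at $z$ and to $0$ on the rest of $F$. ∎

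It remains to show that $Z$ is metrizable exactly when it has a weighting whose masses are bounded away from zero.

## 3. A metric gives a weighting

Let $d$ be a metric on $Z$, and put $d(A,B)=\min\{d(a,b):a\in A,\ b\in B\}$ for nonempty finite sets. Set $\mu_{\{z\}}=\delta_z$, and for $|F|\ge2$ define recursively
$$\mu_F=\frac{\sum_A d(A,F\setminus A)\,\mu_A}{\sum_A d(A,F\setminus A)},\tag{2}$$
where $A$ runs over the nonempty proper subsets of $F$. This is a probability measure on $F$.

**Lower bound.** Fix $z\in F$. The sets $A$ and $F\setminus A$ have the same coefficient, so the sets containing $z$ account for exactly half of the denominator. Induction on $|F|$ gives
$$\mu_F(z)\ge\tfrac12\cdot2^{2-|F|}=2^{1-|F|}.$$

**Continuity.** We show by induction on $m$ that $(z_1,\dots,z_m)\mapsto\mu_{\{z_1,\dots,z_m\}}$ is weak\* continuous on $Z^m$. At a constant tuple $(x,\dots,x)$ this is automatic, since
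$$\Big|\int h\,d\mu_{\{z_1,\dots,z_m\}}-h(x)\Big|\le\max_i|h(z_i)-h(x)|.$$
This also settles $m=1$.

Write $z_I=\{z_i:i\in I\}$. On the open set of nonconstant tuples we have
$$\mu_{\{z_1,\dots,z_m\}}=\frac{\sum_I d(z_I,z_{I^c})\,\mu_{z_I}}{\sum_I d(z_I,z_{I^c})},$$
where $I$ runs over the nonempty proper subsets of $\{1,\dots,m\}$. Indeed, a set $I$ that separates two equal coordinates has coefficient zero, and the other sets $I$ correspond bijectively to the sets $A$ in (2). The denominator is positive, and every term is continuous by induction.

Since $Z^n\to X$ is a quotient map, $\mu$ is a weighting. Lemma 2 gives an expectation with $K(E)\le2^{n-1}$.

## 4. A weighting bounded below forces metrizability

Let $\mu$ be a weighting with $\mu_F(z)\ge c>0$ for all $z\in F\in X$. First note that
$$(u,v,w)\mapsto\mu_{\{u,v,w\}}(w)\quad\text{is continuous on the open set where }w\notin\{u,v\}.\tag{3}$$
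Indeed, near such a triple $(u_0,v_0,w_0)$ it equals $\int h\,d\mu_{\{u,v,w\}}$, where $h\in C(Z)$ is $1$ near $w_0$ and $0$ near $u_0$ and $v_0$.

**Balls.** Write $v<_uw$, read "$v$ is closer to $u$ than $w$ is", if
$$w\notin\{u,v\}\qquad\text{and}\qquad\mu_{\{v,w\}}(w)-\mu_{\{u,v,w\}}(w)<c/2 .$$
This relation has three properties.

- **(a)** It is open in $Z^3$, by (3).
- **(b)** $u<_uw$ whenever $w\ne u$, since the difference is then zero.
- **(c)** $v<_uw$ and $w<_uv$ never both hold. Otherwise $u,v,w$ are distinct, and adding the two inequalities gives $1-\big(1-\mu_{\{u,v,w\}}(u)\big)<c$, contrary to the choice of $c$.

The *ball* $B(u,w)=\{v:v<_uw\}$ is open by (a).

**A countable family.** Define finite sets $D_0\subseteq D_1\subseteq\cdots$, starting from one point. Let $\mathcal B_k$ be the finite family of all balls $B(u,w)$ and singletons $\{u\}$ with $u,w\in D_k$. For each subfamily of $\mathcal B_k$ that fails to cover $Z$, choose a point that it misses. Add these points to $D_k$ to form $D_{k+1}$.

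Then $D=\bigcup_kD_k$ and $\mathcal B=\bigcup_k\mathcal B_k$ are countable, and
$$\text{every finite subfamily of }\mathcal B\text{ that covers }D\text{ covers }Z.\tag{4}$$

**Claim.** *If $x\in\overline D$ and $z\in Z\setminus\{x\}$, there is $B\in\mathcal B$ such that $x\in B$, $z\notin\overline B$, and $B\cap\overline D$ is open in $\overline D$.*

*Proof.* If $x$ is isolated in $\overline D$, then $x\in D$ and we take $B=\{x\}$. Suppose it is not isolated. Since $x<_xz$, property (a) gives open sets $U\ni x$ and $V\ni z$ such that
$$w<_uv\qquad\text{for all }u,w\in U,\ v\in V.$$
Pick $w\in D\cap U$ with $w\ne x$. Since $x<_xw$, property (a) gives $u\in D\cap U$ with $x<_uw$. The ball $B(u,w)$ contains $x$, and by (c) it misses $V$. ∎

**Conclusion.** Suppose some point $z$ lies outside $\overline D$. By the Claim and compactness, finitely many members of $\mathcal B$ cover $\overline D$ and miss $z$. This contradicts (4), so $\overline D=Z$.

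The Claim now says that any two points of $Z$ have disjoint open neighbourhoods of the form $B$ and $Z\setminus\overline B$, with $B\in\mathcal B$. These countably many open sets generate a second countable Hausdorff topology. It is coarser than the given compact topology, hence equal to it. By Urysohn's theorem, $Z$ is metrizable.

This completes the proof of Theorem 1, and with it Theorem A. ∎

**Remark (sharpness).** If $Z$ has no isolated points, every finite-index expectation has $K(E)\ge2^{n-1}$. To see this, let $z\in F$ with $|F|<n$, and let $z'\notin F$ tend to $z$. Then
$$\mu_{F\cup\{z'\}}(z)+\mu_{F\cup\{z'\}}(z')\longrightarrow\mu_F(z).$$
So the infimum $c_k$ of the masses in $k$-point sets satisfies $c_1=1$ and $c_{k+1}\le c_k/2$.

## Appendix A. The further assertions of [C2, Theorems 1.3 and 1.7]

These two theorems add the following to Theorem A:

- In its negative cases there is no expectation at all.
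- In its metrizable case, every continuous unital subhomogeneous $C(X)$-algebra with nonzero fibres has a finite-index expectation.

We prove both directly. The first uses a special case of the classical free set theorem.

**Lemma 3.** *Let $\Gamma$ be uncountable, and let $S_a\subseteq\Gamma$ be finite for each $a\in\Gamma$. There is a three-point set $T\subseteq\Gamma$ with $b\notin S_a$ for all distinct $a,b\in T$.*

*Proof.* We may assume $a\in S_a$. For some $m$, infinitely many $a$ have $|S_a|\le m$. From $7m$ of these, draw $a_1,a_2,a_3$ independently and uniformly. Each of the six events $a_j\in S_{a_i}$, $i\ne j$, has probability at most $1/7$. Some outcome avoids them all, and its three points are distinct. ∎

**Proposition 4.** *There is no expectation $C(Y)\to C(X)$ in either of these cases:*

1. *$Z$ contains the one-point compactification $\Gamma^+=\Gamma\cup\{\infty\}$ of an uncountable discrete space;*
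2. *$Z$ is dyadic and not metrizable.*

*Proof.* *Case 1.* Let $\mu$ be a weighting. Statement (3) did not use a lower bound on the masses. Applying it at $(\infty,\infty,a)$ gives, for each $a\in\Gamma$, a finite set $S_a$ such that
$$\mu_{\{a,b\}}(a)-\mu_{\{a,b,b'\}}(a)<\tfrac16\qquad(b,b'\in\Gamma\setminus S_a).$$
Take $T$ from Lemma 3 and sum over its six orderings $(a,b,b')$. The result is $3-2<1$, a contradiction.

*Case 2.* We reduce to Case 1 by the classical argument for Efimov's theorem (see [Ef, En]). Let $q:\{0,1\}^I\to Z$ be a continuous surjection. Write $s^i$ for $s$ with coordinate $i$ flipped, and put
$$U_i=\{s:q(s^i)\ne q(s)\},\qquad J=\{i:U_i\ne\emptyset\}.$$
By continuity, $q$ depends only on the coordinates in $J$. Hence $J$ is uncountable, since otherwise $C(Z)$ would be separable and $Z$ metrizable.

For $\aleph_1$ indices $i\in J$, choose a nonempty basic cylinder inside the open set $U_i$. These cylinders involve a set $L$ of at most $\aleph_1$ coordinates, which we identify with a subset of $\mathbb R$. Each cylinder contains the indicator function of $L\cap Q$ for some finite union $Q$ of rational intervals. There are only countably many such functions, so one point $s$ lies in $U_i$ for uncountably many $i$.

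For these $i$, the points $q(s^i)$ differ from $q(s)$, and each neighbourhood of $q(s)$ contains $q(s^i)$ for all but finitely many $i$. Since $Z$ is Hausdorff, they form an uncountable discrete set, and adding $q(s)$ gives its one-point compactification. ∎

The second assertion is the existence theorem of [C1]. The halving idea of §3 proves it with an explicit constant. The case $r=2$ below is [BG, Proposition 3.7].

**Proposition 5.** *Let $M$ be compact metrizable, and let $A$ be a continuous unital $C(M)$-algebra. Suppose each fibre $A_x$ is nonzero, finite-dimensional, and has at most $r$ pairwise orthogonal nonzero projections. Then there is an expectation $E:A\to C(M)$ with $K(E)\le2^{r-1}$.*

*Proof.* It suffices to find states $\varphi_x$ on $A_x$ such that $(Ea)(x)=\varphi_x(a(x))$ is continuous for every $a\in A$, and $\varphi_x(b)\ge2^{1-r}\|b\|$ for $b\ge0$. We induct on $r$.

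Let $W=\{x:A_x\ne\mathbb C\}$. At $x_0\notin W$, continuity holds for any choice of states: if $a(x_0)=\lambda$, then
$$|\varphi_x(a(x))-\lambda|\le\|(a-\lambda)(x)\|\to0\qquad(x\to x_0).$$
This settles $r=1$.

Let $x_0\in W$. Lift a projection of $A_{x_0}$ other than $0$ and $1$ to a self-adjoint $a\in A$. On a closed neighbourhood $N$ of $x_0$ we have
$$\|(a^2-a)(x)\|<\tfrac18,\qquad\|a(x)\|>\tfrac12,\qquad\|1-a(x)\|>\tfrac12.$$
There the spectrum of $a(x)$ lies in $(-\frac14,\frac14)\cup(\frac34,\frac54)$ and meets both intervals. Functional calculus gives projections $p$ and $q=1-p$ in the restriction $A_N$, both nonzero in every fibre. In particular, $W$ is open.

The $C(N)$-algebras $pA_Np$ and $qA_Nq$ satisfy the hypothesis with $r-1$. Let $\varphi'_x$ and $\varphi''_x$ be the states given by induction. For $x\in N$, with $p,q$ evaluated at $x$, put
$$\psi_x(b)=\tfrac12\big(\varphi'_x(pbp)+\varphi''_x(qbq)\big).$$
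These states vary continuously. For $b\ge0$ we have
$$\|b\|=\|b^{1/2}(p+q)b^{1/2}\|\le\|pbp\|+\|qbq\|,$$
so $\psi_x(b)\ge2^{1-r}\|b\|$. Convex combinations preserve this bound. Glue these local families by a locally finite partition of unity on the metrizable space $W$, and use the unique state at points outside $W$. ∎

## Appendix B. Two corrections to [C2]

**The lexicographic square.** Example 1.8 of [C2] asserts that the lexicographic square $Z$ gives a finite-index expectation. The weighting $F\mapsto\delta_{\min F}$ used there does give an expectation. However, this $Z$ is not metrizable, so by Theorem 1 no expectation has finite index when $n\ge3$.

**Stratified bundles.** Theorem B(1) of [C2] is a separate result on stratified bundles. It implies that a branched cover has a finite-index expectation whenever, for every $d$, each point with $d$ preimages is isolated among the points with at most $d$ preimages. The following example shows that this is false. We make no claim about the statement of Theorem B(2) on ordered bases.

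Let $\Gamma$ be $\mathbb R$ with the discrete topology, and let $P=(\Gamma\times\{0,1\})^+$. Form $Y'$ from $P^2$ by deleting the isolated points $((a,1),(b,1))$ with $a<b$ and $((a,0),(b,0))$ with $a\ge b$. Then $Y'$ is compact. The natural map $Y'\to(\Gamma^+)^2$ is open, because all the points $((a,i),(b,1-i))$ remain. Its fibres have one point over $(\infty,\infty)$, two over the rest of the axes, and three over $\Gamma^2$. So the isolation condition holds.

As in Lemma 2, a finite-index expectation would give weak\* continuous probability measures $\nu_{a,b}$ on the fibres, with all masses at least some $c>0$. For $a\in\Gamma$, the function
$$h_a(b)=\nu_{a,b}\big(\{(a,1)\}\times P\big)-\nu_{b,a}\big(P\times\{(a,1)\}\big)$$
is continuous on $\Gamma^+$. For $a<b$, the expected sum of the two labels in $\{0,1\}$ is at most $1-c$ under $\nu_{a,b}$ and at least $1+c$ under $\nu_{b,a}$. Subtracting gives
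$$h_b(a)-h_a(b)\ge2c.$$

Now restrict to an uncountable subset of $\Gamma$ on which $h_a(\infty)$ varies by less than $c$. Apply Lemma 3 there to the finite sets $S_a=\{b:|h_a(b)-h_a(\infty)|\ge c/2\}$. It gives $a<b$ with $|h_b(a)-h_a(b)|<2c$, a contradiction.

## Credit for methods

Viewing an expectation as a continuous family of fibre measures is standard and is used in [C2]. The construction of $D$ in §4 is the usual closing-off device, familiar from proofs of Miščenko's theorem that a compact Hausdorff space with a point-countable base is metrizable. The deduction of metrizability from (a)–(c) is in the spirit of the metrization theorems of Katětov [K] and Gruenhage [G], and of Stepanova's work on continuous separating families. None of these theorems is used.
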